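\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\nm}[1]{\Vert #1\Vert}
\newcommand{\nn}[1]{\Vert #1\Vert_{-1}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Robust Iteration Counts for $N$ Dielectric Spheres]{The $N$-Body Dielectric Spheres Problem: Iteration Counts Independent of Contrast, Separation and Discretisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
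This article concerns the iterative solution of the Galerkin system, in spherical harmonics of degree at most $L$, for $N$ mutually polarising dielectric spheres. Bramas, Hassan and Stamm bounded the number of GMRES iterations independently of $N$ for uniformly separated spheres whose dielectric constants all lie on one side of that of the medium. We first remove the sign condition and all geometric assumptions. Next, for spheres of comparable radii, we show that the contrast $K$, the relative gap $\delta$ and the degree $L$ act only through $\Gamma=\min\{K,\delta^{-1/2},L\}$: each digit costs $\mathcal O(\sqrt\Gamma)$ matrix-vector products, and this is sharp for polynomial methods. Finally, we construct a linear scaling preconditioner from two-sphere problems and a network with one unknown per contact. The resulting convergence rate depends on the ratio of the radii alone. It is independent of $N$, of $L$, of the dielectric constants and of the gaps, which may vanish.
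\end{abstract}

\maketitle

\section{Introduction}

The electrostatic interaction of polarisable particles is a many-body problem: the charge induced on each particle depends on all the others and must be found from a linear system. For spherical particles, Lindgren and coworkers \cite{Lindgren} discretised a boundary integral equation of the second kind with spherical harmonics of degree at most $L$. The Fast Multipole method (FMM) \cite{GR} applies the resulting matrix in $\mathcal O(N)$ operations, so the cost is decided by the number of iterations of the linear solver. Two properties are desirable.

\begin{itemize}
\item A solver is \emph{linear scaling in cost} if it reaches a given tolerance in $\mathcal O(N)$ operations when all other parameters are fixed.
\item We call it \emph{robust} if, in addition, its rate of convergence is independent of the dielectric constants, of the gaps between the spheres and of $L$.
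\end{itemize}

Following the error analysis in \cite{HS}, Bramas, Hassan and Stamm \cite{BHS} proved the first property for GMRES and for the conjugate gradient (CG) method. To our knowledge theirs is the best available bound for this system. It assumes uniform bounds on the radii, the gaps and the dielectric constants. It also assumes that the particles are either all more polarisable or all less polarisable than the medium. The bound diverges as the gaps close and as the contrast grows. The experiments in \cite{BHS} show plateaus in these limits instead, and the authors conjecture that the plateau for small gaps is caused by the truncation at degree $L$.

The goal of the present article is to remove these restrictions and to obtain a robust solver. We prove three results, each for arbitrary positive dielectric constants and for spheres that may touch.

\begin{enumerate}
\item[R1)] With no assumption on the geometry, GMRES reaches a relative error $\epsilon$ in $1+\lceil\frac12\sqrt K\log(2K^3/\epsilon)\rceil$ iterations, where $K$ is the ratio of the extreme dielectric constants (Theorem \ref{thm:gmres}).
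\item[R2)] For a bounded ratio of radii and smallest relative gap $\delta$, the spectrum of the discrete polarisation operator stays at distance $c\max\{\sqrt\delta,1/L\}$ from $0$ and $1$, uniformly in $N$, and this is sharp (Theorem \ref{thm:gap}). Hence $\mathcal O(\min\{K^{1/2},\delta^{-1/4},L^{1/2}\})$ matrix-vector products per digit suffice. No polynomial method does better in the worst case, so the solvers of \cite{BHS} are not robust (Theorem \ref{thm:law}).
\item[R3)] For a bounded ratio of radii, an explicit preconditioner of cost $\mathcal O(N)$ gives a robust solver (Theorem \ref{thm:main}). This is our main result.
\end{enumerate}

Several ingredients have a history. Barros, Sinkovits and Luijten \cite{BSL} symmetrised the continuous operator with the square root of the Green operator and located its spectrum between the extreme dielectric constants. They treated GMRES empirically, and R1) adds a short argument that controls non-normality without any geometric constant. The variational view of the spectrum goes back to Poincar\'e (see \cite{KPS}). The scale $\sqrt\delta$ is known for two inclusions, rigorously in the plane \cite{BT} and by matched asymptotics for spheres \cite{Schnitzer}. Uniform spectral gaps are known for well-separated periodic inclusions \cite{BDT}. What is new in R2) is the uniformity over all packings and the dependence on $L$.

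Two-body corrections for close particles appear in \cite{CG,Gan}. Most recently they were used as a preconditioner for planar Stokes flow in \cite{BTB}, with numerical evidence of low iteration counts that rise when close triangles of particles occur. For finite element discretisations, contrast-independent preconditioners are available when the inclusions are well separated \cite{GKK}, or when a coarse space is built from local eigenproblems \cite{GenEO}. Our preconditioner is of additive Schwarz type \cite{Xu}, and its coarse space is inspired by network approximations of dense composites \cite{BO,BP}. We are not aware of an earlier proof of robustness for a multipole discretisation.

The article is organised as follows. Section \ref{sec:2} fixes the setting and recalls the result of \cite{BHS}. Section \ref{sec:3} proves R1) and R2), and Section \ref{sec:4} proves R3) and gives the corresponding solution strategy. Section \ref{sec:5} lists what remains open.

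\section{Problem Setting and Previous Results}\label{sec:2}

\subsection{Setting and Notation}

Let $\Omega_i=B(\mathbf x_i,r_i)\subset\R^3$, $i=1,\dots,N$, be disjoint open balls with boundaries $\Sigma_i$ and outer normal $\mathbf n$. Their closures may touch. We choose the unit of length so that $\min_ir_i=1$ and set
\[
\beta:=\max_ir_i,\qquad d_{ij}:=|\mathbf x_i-\mathbf x_j|-r_i-r_j,\qquad \delta:=\min\{1,\min_{i\ne j}d_{ij}\}\in[0,1].
\]
\emph{Throughout, $c$ and $C$ denote positive constants that depend only on $\beta$.} The medium has dielectric constant $\kappa_0>0$ and $\Omega_i$ has dielectric constant $\kappa_i>0$. As in \cite{BHS} we exclude the trivial case $\kappa_i=\kappa_0$. We write $\I_\pm:=\{i:\pm(\kappa_i-\kappa_0)>0\}$ and
\[
D_i:=\frac{\kappa_i-\kappa_0}{\kappa_0},\qquad K_i:=\max\Big\{\frac{\kappa_i}{\kappa_0},\frac{\kappa_0}{\kappa_i}\Big\},\qquad \mu_i:=\frac1{K_i-1},\qquad K:=\frac{\max_{0\le i\le N}\kappa_i}{\min_{0\le i\le N}\kappa_i}.
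\]
The operators $D$ and $\mu$ multiply by $D_i$ and $\mu_i$ on $\Sigma_i$. Given the degree $L\ge1$, we put
\[
g:=\max\{\sqrt\delta,1/L\},\qquad \Gamma:=\min\{\max_iK_i,\,1/g\}\le L .
\]

Let $\dot H^1$ be the completion of $C_0^\infty(\R^3)$ in the norm $\nm{\nabla\psi}_2$. For a scalar or vector density $\omega$ on the spheres, $\omega_i$ is its restriction to $\Sigma_i$, and $\omega_{i,\ell}$ is the spherical harmonic component of degree $\ell$ of $\omega_i$, taken in Cartesian components. The single layer potential $\Sl\omega\in\dot H^1$ solves $-\Delta\Sl\omega=\omega$, and $\mathcal V\omega$ is its trace. We use the norm
\[
\nn\omega:=\sup_{\nm{\nabla\psi}_2\le1}\langle\omega,\psi\rangle=\nm{\nabla\Sl\omega}_2=\langle\omega,\mathcal V\omega\rangle^{1/2},
\]
where $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing on the spheres. On a single sphere,
\begin{equation}\label{eq:single}
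\Sl\omega_i\big|_{\Sigma_i}=\sum_\ell\frac{r_i}{2\ell+1}\,\omega_{i,\ell},\qquad \nn{\omega_i}^2=\sum_\ell\frac{r_i}{2\ell+1}\nm{\omega_{i,\ell}}^2_{L^2(\Sigma_i)} .
\end{equation}
The balls $B_i:=B(\mathbf x_i,5\beta)$ cover each point at most $C$ times. We fix smooth cut-off functions $\vartheta_i$, supported in $B_i$ and equal to $1$ on $B(\mathbf x_i,4\beta)$, with $0\le\vartheta_i\le1$ and $|\nabla\vartheta_i|\le C$. Two standard facts will be used repeatedly.

\medskip\noindent\textbf{Property 1.} Hardy's inequality states that $\nm{\psi/|\cdot-p|}_2\le2\nm{\nabla\psi}_2$ for $\psi\in\dot H^1$ and $p\in\R^3$. It implies $\nm{\nabla(\vartheta_if\psi)}_2\le C\nm f_{\rm Lip}\nm{\nabla\psi}_2$, where $\nm f_{\rm Lip}$ is the $W^{1,\infty}(B_i)$ norm. By duality, $\nn{f\omega_i}\le C\nm f_{\rm Lip}\nn{\omega_i}$. Applying the divergence theorem to $|\psi(z)|^2(z-\mathbf x_i)/|z-p|$ on $\Omega_i$ and then Hardy's inequality, we also obtain
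\begin{equation}\label{eq:trace}
\int_{\Sigma_i}|\psi|^2+\int_{\Sigma_i}\frac{|\psi(y)|^2}{|y-p|}\,dy\le C\nm{\nabla\psi}_2^2\qquad(p\in\Sigma_i).
\end{equation}

\noindent\textbf{Property 2} \cite[Chapter 3]{Greenbaum}. Let $\alpha>0$, $\Theta>1$ and $q_\Theta:=\frac{\sqrt\Theta-1}{\sqrt\Theta+1}\le e^{-2/\sqrt\Theta}$. The Chebyshev polynomial $p_k$ of degree $k$ for $[\alpha,\alpha\Theta]$, normalised by $p_k(0)=1$, attains its maximum modulus $\epsilon_k$ on this interval at $k+1$ points with alternating signs, and $q_\Theta^k\le\epsilon_k\le2q_\Theta^k$. In particular, let $G$ be symmetric with spectrum in $[\alpha,\alpha\Theta]$ and let $k=\lceil\sqrt\Theta\rceil$. Then $G^\sharp:=(I-p_k(G))G^{-1}$ is a polynomial in $G$ of degree $k-1$, and $\frac12G^{-1}\le G^\sharp\le\frac32G^{-1}$.

\subsection{The Galerkin System}

Let $W_i$ be the span of the spherical harmonics of degree at most $L$ on $\Sigma_i$, and let $H_i\subset W_i$ consist of the functions with zero mean. Set $W:=\bigoplus_iW_i$ and $H:=\bigoplus_iH_i$. We write $\mathbb P$ for the $L^2$ projection onto $W$, and $\xi^\perp\in H$ for the result of removing the mean of $\xi\in W$ on every sphere. The interior Dirichlet-to-Neumann map $\Lambda$ multiplies $\xi_{i,\ell}$ by $\ell/r_i$. Given a free charge $\sigma_f$, the Galerkin approximation $\nu\in W$ of the induced surface charge solves \cite{Lindgren,BHS}
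\[
\nu+D\Lambda\mathbb P\mathcal V\nu=\tfrac{4\pi}{\kappa_0}\mathbb P\sigma_f .
\]
The piecewise constant part $\nu_0=\nu-\nu^\perp$ equals that of the right-hand side. The unknown is therefore $u:=\nu^\perp\in H$, and it solves
\begin{equation}\label{eq:system}
(I+DT)u=b,\qquad T:=\Lambda\mathbb P\mathcal V|_H,\qquad b:=\tfrac{4\pi}{\kappa_0}(\mathbb P\sigma_f)^\perp-D\Lambda\mathbb P\mathcal V\nu_0 .
\end{equation}
We equip $H$ with the inner product $(v,v'):=\langle v,\Lambda^{-1}v'\rangle$, which is diagonal in the basis of spherical harmonics. Its norm $\nm\cdot$ coincides on $H$ with the norm $|||\cdot|||^*$ of \cite{BHS}. As in \cite{BHS}, we regard a product with $T$ as exact and as costing $\mathcal O(N)$ operations.

\subsection{The Known Bound}

Assume that $\delta>0$ and that one of $\I_+$, $\I_-$ is empty. It is shown in \cite[Section 3.2]{BHS} that GMRES yields an error at most $\epsilon\big(\nm u+\frac{4\pi}{\kappa_0}\nm{(\mathbb P\sigma_f)^\perp}\big)$ after a number of iterations of order
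\[
\sqrt{C_{\mathcal A}/\alpha_0}\;\log(L\Upsilon/\epsilon),\qquad C_{\mathcal A}=1+\max_i|D_i|\,\frac{c_{\rm equiv}}{\sqrt{c_{\mathcal V}}},\qquad\alpha_0=\min_{0\le i\le N}\frac{\kappa_i}{\kappa_0}.
\]
Here $c_{\rm equiv}$ is a norm equivalence constant, and the coercivity constant $c_{\mathcal V}$ of $\mathcal V$ degenerates as $\delta\to0$. The constant $\Upsilon$ depends on the radii, on $c_{\mathcal V}$ and on the $\kappa_i$. An error bound $\epsilon\nm u$, which is what we prove below, implies the criterion of \cite{BHS}.

\section{Convergence Analysis of the Linear Solvers}\label{sec:3}

\subsection{GMRES for Arbitrary Configurations}

For $v\in H$, let $U_i$ be a harmonic polynomial in $\Omega_i$ with $\partial_{\mathbf n}U_i=v_i$. Define the surface current $Jv$ by $(Jv)_i:=\mathbf n\times\nabla U_i$. It is tangential and has zero surface divergence. If $v_i$ has degree $\ell$, then so do the Cartesian components of $Jv_i$. In particular $Jv_i$ has zero integral.

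\begin{lemma}\label{lem:T}
The operator $T$ is symmetric, and for all $v\in H$,
\[
(Tv,v)=\nn v^2,\qquad ((I-T)v,v)=\nn{Jv}^2 .
\]
Hence $0\le T\le I$. On a single sphere, both $\nn{v_i}^2$ and $\nn{Jv_i}^2$ lie between $\frac13\nm{v_i}^2$ and $\nm{v_i}^2$.
\end{lemma}
\begin{proof}
By definition $(Tv,v')=\langle\mathcal Vv,v'\rangle$. The field $F_v:=\sum_i1_{\Omega_i}\nabla U_i$ satisfies $\nm{F_v}_2=\nm v$, $\dv F_v=-v$ and $\curl F_v=-Jv$. Plancherel's theorem gives $\nm{F_v}_2^2=\nn{\dv F_v}^2+\nn{\curl F_v}^2$. The last claim follows from \eqref{eq:single} and $\frac13\le\frac\ell{2\ell+1}<\frac12$.
\end{proof}

\begin{theorem}[GMRES without geometric or sign assumptions]\label{thm:gmres}
Let $u^k$ be the $k$th GMRES iterate for \eqref{eq:system} in the inner product $(\cdot,\cdot)$, with $u^0=0$. For all configurations, all dielectric constants and all $L$,
\[
\nm{u-u^k}\le2K^3\Big(\frac{\sqrt K-1}{\sqrt K+1}\Big)^{k-1}\nm u\qquad(k\ge1).
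\]
Thus $1+\lceil\frac12\sqrt K\log(2K^3/\epsilon)\rceil$ iterations give a relative error at most $\epsilon$.
\end{theorem}
\begin{proof}
Let $\alpha_0=\min_{0\le i\le N}\kappa_i/\kappa_0$, so that $\alpha_0\le1\le K\alpha_0$ and $\alpha_0-1\le D\le K\alpha_0-1$. It follows that $\nm D\le\nm D/\alpha_0\le K-1$. Put $\mathcal A=I+DT$ and $S=I+T^{1/2}DT^{1/2}$. Since $\nm{T^{1/2}}\le1$, the symmetric operator $S$ has its spectrum in $[\alpha_0,K\alpha_0]$. From $T^{1/2}\mathcal A=ST^{1/2}$ we get, for every polynomial $p$,
\[
(I-\mathcal A)p(\mathcal A)=-DT^{1/2}p(S)T^{1/2},\qquad \mathcal A^{-1}=I-DT^{1/2}S^{-1}T^{1/2}.
\]
Therefore $\nm{\mathcal A}\le K$ and $\nm{\mathcal A^{-1}}\le K$. GMRES minimises the residual over polynomials of degree $k$ with value $1$ at $0$. The choice $(1-z)p_{k-1}(z)$, with $p_{k-1}$ as in Property 2, gives $\nm{b-\mathcal Au^k}\le2Kq_K^{k-1}\nm b$. Finally, $\nm{u-u^k}\le K\nm{b-\mathcal Au^k}$ and $\nm b\le K\nm u$.
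\end{proof}

\begin{remark}
The factor $1-z$ spares us from inverting $T^{1/2}$, and this removes the geometry from the bound. The reduced operator of \cite{BHS} is conjugate by $\Lambda$ to the adjoint $I+TD$, so the same estimate holds for it. Running GMRES in the $L^2$ inner product instead multiplies the bound by at most $\sqrt{\beta L}$, the ratio of the norm equivalence constants.
\end{remark}

\subsection{The Spectrum of $T$}

Fix a subset $\I\subset\{1,\dots,N\}$. A \emph{contact} of $\I$ is a pair $e=\{i,j\}\subset\I$ with $d_{ij}\le\frac18$; we then write $j\sim i$. Its \emph{poles} are the closest points $p_{ij}\in\Sigma_i$ and $p_{ji}\in\Sigma_j$.

\begin{lemma}\label{lem:geo}
Let $\{i,j\}$ be a contact.
\begin{enumerate}
\item $\dist(y,\Omega_j)\ge d_{ij}+|y-p_{ij}|^2/(2r_i)$ for all $y\in\Sigma_i$.
\item $\dist(p_{ij},\Omega_k)\ge\frac12$ for all $k\ne i,j$.
\item The poles of other contacts on $\Sigma_i\cup\Sigma_j$ are at distance at least $\frac38$ from $p_{ij}$. In particular each sphere carries at most $C$ poles.
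\end{enumerate}
\end{lemma}
\begin{proof}
Take $p_{ij}=0$, $\mathbf x_i=-r_i\mathbf e$ and $\mathbf x_j=(r_j+d)\mathbf e$, with $|\mathbf e|=1$ and $d=d_{ij}$. Then $y\cdot\mathbf e=-|y|^2/(2r_i)$ on $\Sigma_i$, while $z\cdot\mathbf e\ge d$ on $\Omega_j$. This is (1).

Let $z=\mathbf x_k$. If $z\cdot\mathbf e\le d$, then $|z-\mathbf x_i|\ge r_i+r_k$ gives $|z|^2\ge r_k^2+2(r_k-d)$. If $z\cdot\mathbf e>d$, then $|z-\mathbf x_j|\ge r_j+r_k$ gives $|z|^2\ge|z-d\mathbf e|^2\ge r_k^2+2r_k$. In both cases $|z|\ge r_k+\frac12$, which is (2). Each pole in (3) is within $\frac18$ of a third ball, so (3) follows from (2).
\end{proof}

Let $\omega=\sum_{i\in\I}\omega_i$ be a smooth scalar or vector density. We define the local energies
\begin{equation}\label{eq:Ei}
E_i:=\nm{\nabla\Sl\omega}_{L^2(B_i)},\qquad\text{so that}\qquad\sum_{i\in\I}E_i^2\le C\nn\omega^2 .
\end{equation}
The next lemma says that $E_i$ controls $\omega_i$ except at the poles. All later estimates rest on it.

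\begin{lemma}\label{lem:key}
For $i\in\I$ and $\psi\in\dot H^1$,
\begin{equation}\label{eq:key}
|\langle\omega_i,\psi\rangle|\le CE_i\big(\nm{\nabla\psi}_2+[\psi]_i\big),\qquad[\psi]_i^2:=\sum_{j\sim i}\int_{\Sigma_i}\frac{|\psi(y)|^2}{d_{ij}+|y-p_{ij}|^2}\,dy .
\end{equation}
Moreover, if a Lipschitz function $f$ vanishes at every pole on $\Sigma_i$, then
\begin{equation}\label{eq:mult}
\nn{f\omega_i}\le C\nm f_{\rm Lip}E_i .
\end{equation}
\end{lemma}
\begin{proof}
For $y\in\Sigma_i$ put $h(y)=\frac1{8\beta}\min\{1,\min_{j\sim i}(d_{ij}+|y-p_{ij}|^2)\}$. This function is $C$-Lipschitz. By Lemma \ref{lem:geo}(1), $h(y)\le\dist(y,\Omega_k)$ for all $k\in\I\setminus\{i\}$. Define $\eta=1$ in $\Omega_i$ and $\eta(y+t\mathbf n)=(1-t/h(y))_+$ for $t>0$. In the layer $0<t<h(y)$ we have $|\nabla\eta|\le C/h(y)$ and
\[
|\psi(y+t\mathbf n)|^2\le2|\psi(y)|^2+2h(y)\int_0^{h(y)}|\nabla\psi(y+s\mathbf n)|^2\,ds .
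\]
Integrating over the layer and using \eqref{eq:trace},
\[
\nm{\nabla(\eta\psi)}_2^2\le C\nm{\nabla\psi}_2^2+C\int_{\Sigma_i}\frac{|\psi|^2}h\le C\big(\nm{\nabla\psi}_2^2+[\psi]_i^2\big).
\]
We may assume that the right-hand side is finite. The finitely many zeros of $h$ are removable for $H^1(\R^3)$, so $\eta\psi\in H_0^1(B_i)$. Its trace is $\psi$ on $\Sigma_i$ and zero on the other spheres of $\I$. Hence $\langle\omega_i,\psi\rangle=\int\nabla\Sl\omega\cdot\nabla(\eta\psi)$, and \eqref{eq:key} follows.

For \eqref{eq:mult}, apply \eqref{eq:key} to $\vartheta_if\psi$. Since $|f(y)|\le\nm f_{\rm Lip}|y-p_{ij}|$, Property 1 bounds both terms by $C\nm f_{\rm Lip}\nm{\nabla\psi}_2$.
\end{proof}

For $0<\tau<1$, let $\chi_\tau(z):=\min\{1,(\rho(z)/\tau-1)_+\}$, where $\rho$ is the distance to the set of poles on $\Sigma_i$. If there is no pole, then $\chi_\tau:=1$.

\begin{lemma}\label{lem:inverse}
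If $\omega_i$ has degree at most $L$, then $\nn{\omega_i}^2\le Cg^{-1}E_i^2$.
\end{lemma}
\begin{proof}
Let $m=\nn{\omega_i}$ and $\psi=\Sl\omega_i$, so that $\langle\omega_i,\psi\rangle=m^2$ and $\nm{\nabla\psi}_2=m$. Suppose $\delta>0$. Since $d_{ij}+|y-p_{ij}|^2\ge2\sqrt\delta\,|y-p_{ij}|$, \eqref{eq:trace} gives $[\psi]_i^2\le C\delta^{-1/2}m^2$. Then \eqref{eq:key} yields $m^2\le C\delta^{-1/2}E_i^2$.

It remains to show that $m^2\le CLE_i^2$. As $|\nabla\chi_\tau|\le2/\rho$, Property 1 gives $\nm{\nabla(\chi_\tau\psi)}_2\le Cm$ and $[\chi_\tau\psi]_i^2\le C\tau^{-1}m^2$. The addition theorem gives $\nm{\omega_{i,\ell}}_\infty\le C\sqrt{2\ell+1}\,\nm{\omega_{i,\ell}}_{L^2}$. By \eqref{eq:single} and the Cauchy--Schwarz inequality, $|\omega_i|\le CL^{3/2}m$ and $|\psi|\le CL^{1/2}m$ on $\Sigma_i$. The function $1-\chi_\tau$ is supported on a part of $\Sigma_i$ of area at most $C\tau^2$. Thus
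\[
m^2=\langle\omega_i,\chi_\tau\psi\rangle+\langle\omega_i,(1-\chi_\tau)\psi\rangle\le C\tau^{-1/2}E_im+C\tau^2L^2m^2 .
\]
Choosing $\tau=c/L$ with $c$ small absorbs the last term.
\end{proof}

\begin{theorem}[Sharp spectral gap]\label{thm:gap}
For every configuration, $cg\le T\le1-cg$. Conversely, there is an absolute constant $C_0$ such that, for two unit spheres at distance $\delta\in[0,1]$, the operator $T$ has an eigenvalue at most $C_0g$ and an eigenvalue at least $1-C_0g$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:inverse} with $\I=\{1,\dots,N\}$ to $\omega=v$ and to $\omega=Jv$, and sum over $i$. By \eqref{eq:Ei} and Lemma \ref{lem:T}, both $(Tv,v)$ and $((I-T)v,v)$ are at least $cg\nm v^2$.

For the converse, let $n=\lfloor1/g\rfloor\le L$. Set $a_\ell=\min\{\ell,n+1-\ell\}$ for $1\le\ell\le n$ and $a_\ell=0$ otherwise. On the first sphere take the charge $\sum_\ell a_\ell\frac{2\ell+1}{4\pi}P_\ell(\cos\theta)$, where $P_\ell$ is the Legendre polynomial and $\theta$ is measured from the direction of the other centre. On the second sphere take $\pm$ its mirror image. Call the result $v^\pm$. At distance $s$ from the second centre, along the segment joining the centres, the first charge has potential $\frac1{4\pi}\sum_\ell a_\ell(2+\delta-s)^{-\ell-1}$. Expanding in powers of $s$ gives the interaction energy, and we find
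\[
\frac{(Tv^\pm,v^\pm)}{\nm{v^\pm}^2}=\frac{s_0\pm G_\delta}{2s_0+s_1},\qquad G_\delta=\sum_{\ell,\ell'}\binom{\ell+\ell'}\ell\frac{a_\ell a_{\ell'}}{(2+\delta)^{\ell+\ell'+1}},
\]
where $s_0=\sum a_\ell^2\ge cn^3$ and $s_1=\sum a_\ell^2/\ell\le n^2$.

The kernel $k_{\ell\ell'}=\binom{\ell+\ell'}\ell2^{-\ell-\ell'-1}$ on $\mathbb N_0^2$ is symmetric. Its $\ell$th row is the negative binomial distribution with mean $\ell+1$ and variance $2\ell+2$. Since $|a_\ell-a_{\ell'}|\le|\ell-\ell'|$,
\[
0\le s_0-G_0=\tfrac12\sum_{\ell,\ell'}k_{\ell\ell'}(a_\ell-a_{\ell'})^2\le\sum_{\ell=1}^n(2\ell+3)\le5n^2 .
\]
Also $G_\delta\ge(1+\delta/2)^{-2n-1}G_0\ge G_0-2n\delta s_0$. As $n\delta\le g$ and $1/n\le2g$, we obtain $s_0+s_1-G_\delta\le C_0gs_0$. The two Rayleigh quotients are therefore within $C_0g$ of $0$ and of $1$.
\end{proof}

\begin{remark}
The constant $c$ must depend on $\beta$, even for $L=1$. Let $F\neq0$ be a smooth, compactly supported, divergence-free field. By Vitali's covering theorem, finitely many small disjoint balls fill all but an arbitrarily small part of its support. With $\nabla U_i=F(\mathbf x_i)$ we get $\nn v\le\nm{F_v-F}_2\to0$, whereas $\nm v\to\nm F_2$.
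\end{remark}

\subsection{A Symmetric Formulation for Both Signs}

We rewrite \eqref{eq:system} as
\begin{equation}\label{eq:sym}
Mu=D^{-1}b,\qquad M:=D^{-1}+T .
\end{equation}
Split $v=v_++v_-$ according to $\I_\pm$. We have $D_i^{-1}=\mu_i$ on $\I_+$ and $D_i^{-1}=-1-\mu_i$ on $\I_-$. By Lemma \ref{lem:T}, the diagonal blocks of $M$ are therefore $A_+$ and $-A_-$, where $A=\operatorname{diag}(A_+,A_-)$ is given by the \emph{energy norm}
\[
\nm v_A^2:=(Av,v)=\sum_i\mu_i\nm{v_i}^2+\nn{v_+}^2+\nn{Jv_-}^2 .
\]
Since $\mu_i/(1+\mu_i)=1/K_i$, Theorem \ref{thm:gap} gives
\begin{equation}\label{eq:Abounds}
c\,\Gamma^{-1}(1+\mu)\le A\le1+\mu .
\end{equation}

\begin{remark}\label{rem:field}
The energy norm controls the electric field in the medium. Indeed, $\nabla\Sl v_-$ is the gradient part of $F_{v_-}$. Outside the balls it thus equals minus the divergence-free part, whose $L^2$ norm is $\nn{Jv_-}$. Hence $\nm{\nabla\Sl v}_{L^2(\R^3\setminus\bigcup\Omega_i)}\le\sqrt2\,\nm v_A$.
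\end{remark}

The two blocks degenerate at different contacts, and this keeps their coupling bounded. Fix a smooth function $\chi$ that is supported in $B(0,\frac14)$ and equals $1$ on the closure of $B(0,\frac18)$.

\begin{lemma}\label{lem:coupling}
For all $v\in H$ we have $|(Tv_+,v_-)|\le C\nn{v_+}\nn{Jv_-}$.
\end{lemma}
\begin{proof}
We use Lemma \ref{lem:key} with $\I=\I_-$ and $\omega=Jv_-$. Let $\phi=\Sl v_+$ and $E_k'=\nm{\nabla\phi}_{L^2(B_k)}$. By Green's formula,
\[
(Tv_+,v_-)=\sum_{k\in\I_-}\int_{\Omega_k}\nabla\phi\cdot\nabla U_k .
\]
By \eqref{eq:Ei} and its analogue for $E_k'$, it suffices to bound the $k$th term by $CE_kE_k'$. Take $\mathbf x_k=0$, and expand $\phi=\sum_\ell\phi_\ell$ in $\Omega_k$ into homogeneous harmonic polynomials. The field
\[
\Psi(z):=-z\times\int_0^1\nabla\phi(tz)\,t\,dt=-\sum_{\ell\ge1}\frac{z\times\nabla\phi_\ell}{\ell+1}
\]
satisfies $\curl\Psi=\nabla\phi$ in $\Omega_k$. The components of $z\times\nabla\phi_\ell$ are harmonic and homogeneous of degree $\ell$, and $\nm{z\times\nabla\phi_\ell}_{L^2(\Sigma_k)}^2=\ell(\ell+1)\nm{\phi_\ell}^2_{L^2(\Sigma_k)}$. Hence $\nm\Psi_{H^1(\Omega_k)}\le CE_k'$, and we extend $\Psi$ to $\dot H^1$ with $\nm{\nabla\Psi}_2\le CE_k'$.

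Let $p\in\Sigma_k$ be a pole of a contact of $\I_-$. By Lemma \ref{lem:geo}(2), no sphere of $\I_+$ meets $B(p,\frac12)$, so $\phi$ is harmonic in $\Omega_k\cup B(p,\frac12)$. If $z\in\overline{\Omega_k}\cap B(p,\frac14)$ and $0\le t\le1$, then $B(tz,\frac18)$ lies in this union. To see this, distinguish whether or not $(1-t)r_k\le\frac18$. Interior estimates for harmonic functions now give $|\Psi|+|\nabla\Psi|\le CE_k'$ on $\overline{\Omega_k}\cap B(p,\frac14)$. Summing over the poles on $\Sigma_k$, define
\[
\psi(z):=\Psi(z)-\nabla\sum_p\chi(z-p)\,\Psi(p)\cdot(z-p).
\]
Then $\curl\psi=\nabla\phi$ in $\Omega_k$, and $|\psi(y)|\le CE_k'|y-p|$ on $\Sigma_k\cap B(p,\frac18)$. Together with \eqref{eq:trace}, this gives $\nm{\nabla\psi}_2+[\psi]_k\le CE_k'$. Finally,
\[
\int_{\Omega_k}\nabla\phi\cdot\nabla U_k=\int_{\Omega_k}\dv(\psi\times\nabla U_k)=-\langle\omega_k,\psi\rangle,
\]
and \eqref{eq:key} completes the proof.
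\end{proof}

We now apply block preconditioning in its usual form (see, e.g., \cite{MW}). Define the initial guess $u^\star$ by $u_i^\star:=b_i$ if $K_i\le2$ and $u_i^\star:=0$ otherwise.

\begin{lemma}\label{lem:minres}
Let $\mathcal P$ be symmetric positive definite with $cA\le\mathcal P^{-1}\le CA$. Let $u^k$ be the MINRES iterates for \eqref{eq:sym} with preconditioner $\mathcal P$. Then
\begin{equation}\label{eq:rate}
\nm{u-u^k}_A\le Ce^{-ck}\nm{u-u^0}_A,\qquad\text{and}\qquad\nm{u-u^k}\le C\sqrt\Gamma\,e^{-ck}\nm u\quad\text{if }u^0=u^\star .
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:coupling}, $A^{-1/2}MA^{-1/2}=\left(\begin{smallmatrix}I&G\\G^*&-I\end{smallmatrix}\right)$ with $\nm G\le C$. Its square is $\operatorname{diag}(I+GG^*,I+G^*G)$, so its singular values lie in $[1,C]$. Hence those of $\mathcal P^{1/2}M\mathcal P^{1/2}$ lie in $[c,C]$, and $\nm{\mathcal P^{1/2}Mv}$ is equivalent to $\nm v_A$. MINRES minimises $\nm{\mathcal P^{1/2}M(u-u^k)}$ over residual polynomials of degree $k$. The polynomial $p_{\lfloor k/2\rfloor}(z^2)$ from Property 2 gives the first estimate.

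If $K_i\le2$, then $(u-u^\star)_i=-D_i(Tu)_i$ and $(1+\mu_i)D_i^2\le2$. Otherwise $(u-u^\star)_i=u_i$ and $1+\mu_i\le2$. So $\nm{u-u^\star}_A\le2\nm u$ by \eqref{eq:Abounds}, which also gives $\nm v\le C\sqrt\Gamma\nm v_A$ for all $v$.
\end{proof}

\begin{theorem}[Complexity without two-body information]\label{thm:law}\hfill
\begin{enumerate}
\item For every configuration and $0<\epsilon<1$, an error $\epsilon\nm u$ can be reached with $C\sqrt\Gamma\log(2\Gamma/\epsilon)$ products with $T$, together with diagonal scalings and vector operations.
\item Let $\delta\in[0,1]$, $L\ge1$ and $K>1$ be such that $\Gamma=\min\{K,1/g\}$ exceeds a suitable absolute constant. Let all spheres have the same dielectric constant, either $K\kappa_0$ or $\kappa_0/K$. For every $k\ge1$ there are $2k+2$ unit spheres with gaps at least $\delta$, and a free charge, such that
\[
\nm{u-u'}\ge\tfrac12e^{-Ck/\sqrt\Gamma}\nm u>0\qquad\text{for all }u'\in\operatorname{span}\{b,Tb,\dots,T^{k-1}b\}.
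\]
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By \eqref{eq:Abounds}, $G=(1+\mu)^{-1/2}A(1+\mu)^{-1/2}$ has its spectrum in $[c/\Gamma,1]$. By Property 2, Lemma \ref{lem:minres} applies to $\mathcal P=(1+\mu)^{-1/2}G^\sharp(1+\mu)^{-1/2}$. Applying $\mathcal P$ takes $C\sqrt\Gamma$ products with $A$, and each of these takes two products with $T$.

(2) Consider two unit spheres whose gap increases from $\delta$ to $\infty$. The extreme eigenvalues of $T$ vary continuously and tend to $\frac13$ and $\frac L{2L+1}<\frac12$. By Theorem \ref{thm:gap}, every $t\in[C_0g,\frac14]\cup[\frac34,1-C_0g]$ is an eigenvalue of $T$ for some gap at least $\delta$. For either sign of the scalar $D$, the corresponding eigenvalues $1+Dt$ of $\mathcal A=I+DT$ cover an interval $[\alpha,\alpha\Theta]$ with $\Theta\ge\frac14(1/K+C_0g)^{-1}\ge c\,\Gamma$. For large $\Gamma$ we have $\Theta\ge4$.

We now use the classical argument for the sharpness of Chebyshev bounds \cite[Chapter 3]{Greenbaum}. Let $z_0,\dots,z_k$ be the extremal points of $p_k$ on this interval, and let $l_j$ be the associated Lagrange polynomials. The signs of $l_j(0)$ and of $p_k(z_j)$ both alternate, so the weights $w_j:=\epsilon_k|l_j(0)|$ sum to $1$. For each $j$, choose a pair of spheres with a unit eigenvector $v^j$ for the eigenvalue $z_j$, and put $u=\sum_j\sqrt{w_j}\,v^j$.

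Suppose first that different pairs do not interact. For any $p$ of degree at most $k$ with $p(0)=1$,
\[
\nm{p(\mathcal A)u}\ge\sum_jw_j|p(z_j)|\ge\epsilon_k\Big|\sum_jl_j(0)p(z_j)\Big|=\epsilon_k\ge q_\Theta^k\ge e^{-3k/\sqrt\Theta}.
\]
This bounds from below the distance from $u$ to the span of $\mathcal Au,\dots,\mathcal A^ku$. These vectors are linearly independent, so the distance depends continuously on $\mathcal A$. It therefore stays above $\frac12e^{-3k/\sqrt\Theta}$ when the pairs are placed sufficiently far apart. It remains to take $\sigma_f=\frac{\kappa_0}{4\pi}\mathcal Au$, for which $b=\mathcal Au$.
\end{proof}

\begin{remark}
If $\I_+$ or $\I_-$ is empty, then $M=\mp A$, and by \eqref{eq:Abounds} the CG method with the diagonal preconditioner $(1+\mu)^{-1}$ attains the bound in (1). In the setting of (2), the charges produced by $k-1$ steps of either strategy in \cite{BHS} lie in the stated Krylov space. Their worst-case number of iterations per digit is thus of order at least $\min\{K^{1/2},\delta^{-1/4},L^{1/2}\}$. Theorem \ref{thm:gap} also proves, in quantitative form, the explanation of the plateau conjectured in \cite[Section 4.1]{BHS}: the spectral gap saturates at order $1/L$ once $\delta\le L^{-2}$.
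\end{remark}

\section{A Robust Preconditioner and Solution Strategy}\label{sec:4}

\subsection{Definition of the Preconditioner}

Let $\mathcal E_\pm$ be the sets of contacts of $\I_\pm$. By Lemma \ref{lem:geo}, they have at most $CN$ elements. We order each contact as $e=(i,j)$ and put $H_e:=H_i\oplus H_j$. The index $\alpha$ will run over all spheres and all contacts in $\mathcal E_+\cup\mathcal E_-$. Let $R_\alpha$ be the restriction to $H_\alpha$. The block $A_\alpha:=R_\alpha AR_\alpha^*$ depends only on the one or two spheres involved.

A charge may pass through several contacts of $\mathcal E_+$ in turn while leaving every sphere neutral. We represent such charges by a network. For $\xi\in\bigoplus_{i\in\I_+}W_i$, define
\[
\fa(\xi):=\nn\xi^2+\sum_i\mu_i\nm{\xi_i^\perp}^2 .
\]
This form extends $\nm\cdot_A^2$ to charges that are not neutral. Let $m_i$ be the uniform unit charge on $\Sigma_i$.

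\begin{definition}[Contact network]
For $e=(i,j)\in\mathcal E_+$, let $\zeta_e$ minimise $\fa$ among the elements of $W_i\oplus W_j$ with total charge $+1$ on $\Sigma_i$ and $-1$ on $\Sigma_j$. Put $\varrho_e:=\fa(\zeta_e)$. For $Q\in\R^{\mathcal E_+}$, set
\[
m(Q):=\sum_{e=(i,j)}Q_e(m_i-m_j),\qquad ZQ:=\sum_eQ_e\zeta_e^\perp=\sum_eQ_e\zeta_e-m(Q),
\]
and define the symmetric matrix $\mathcal C$ by
\[
Q\cdot\mathcal CQ:=\sum_e\varrho_eQ_e^2+\nn{m(Q)}^2 .
\]
\end{definition}

By Newton's theorem, $\langle m_i,\mathcal Vm_k\rangle=1/(4\pi|\mathbf x_i-\mathbf x_k|)$ for $i\ne k$, and it equals $1/(4\pi r_i)$ for $i=k$. A product with $\mathcal C$ therefore costs one Coulomb sum over at most $N$ \emph{point} charges, whatever the value of $L$.

\begin{definition}[Contact preconditioner]\label{def:P}
With $\mathcal C^\sharp$ as in Property 2, for the spectral interval given by Lemma \ref{lem:coarse} below,
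\[
\mathcal P:=\sum_\alpha R_\alpha^*A_\alpha^{-1}R_\alpha+Z\,\mathcal C^\sharp Z^* .
\]
\end{definition}

\subsection{Stability of the Splitting}

\begin{lemma}\label{lem:orth}
For each $\alpha$, let $\omega_\alpha$ be a density with zero total integral, carried by the sphere or pair $\alpha$. Then $\nn{\sum_\alpha\omega_\alpha}^2\le C\sum_\alpha\nn{\omega_\alpha}^2$.
\end{lemma}
\begin{proof}
Let $i$ be a sphere belonging to $\alpha$, so that $\vartheta_i=1$ on the support of $\omega_\alpha$. Let $\bar\psi$ be the mean of $\psi$ on $B_i$. By Poincar\'e's inequality,
\[
|\langle\omega_\alpha,\psi\rangle|=|\langle\omega_\alpha,\vartheta_i(\psi-\bar\psi)\rangle|\le C\nn{\omega_\alpha}\nm{\nabla\psi}_{L^2(B_i)} .
\]
Sum over $\alpha$ and use the bounded overlap of the $B_i$.
\end{proof}

\begin{lemma}\label{lem:coarse}
The spectrum of $\mathcal C$ lies in $[c/\log(2L),C]$. Hence $\mathcal C^\sharp$ has degree at most $C\sqrt{\log(2L)}$.
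\end{lemma}
\begin{proof}
The upper bound follows from $\varrho_e\le\fa(m_i-m_j)\le C$ and Lemma \ref{lem:orth}. For the lower bound, take $\I=\{i,j\}$ and $\omega=\zeta_e$, so that $E_i^2\le\varrho_e$. With $\tau=1/(2L)$,
\[
\nm{\nabla(\vartheta_i\chi_\tau)}_2^2+[\vartheta_i\chi_\tau]_i^2\le C\log(2L),\qquad\nm{\nabla(1-\chi_\tau)}_2^2\le C/L .
\]
Lemma \ref{lem:inverse} gives $\nn{\omega_i}\le C\sqrt L\,E_i$. Together with \eqref{eq:key}, this yields
\[
1=\langle\omega_i,\vartheta_i\chi_\tau\rangle+\langle\omega_i,1-\chi_\tau\rangle\le C\sqrt{\varrho_e\log(2L)} .\qedhere
\]
\end{proof}

We want to split a density by means of cut-off functions, but multiplication raises the degree above $L$. The next lemma shows that the few highest degrees are controlled by the local energy, with no loss in $L$.

\begin{lemma}\label{lem:top}
In the setting of Lemma \ref{lem:key}, let $\omega_i$ have degree at most $L$, and let $d\ge1$. Then $\nn{\omega_{i,\ell}}\le C_dE_i$ for all $\ell>L-d$, where $C_d$ depends only on $d$ and $\beta$.
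\end{lemma}
\begin{proof}
Write $\hat z=(z-\mathbf x_i)/r_i$. For a spherical harmonic $Y$ of degree $\ell$ and $a\in\{1,2,3\}$, let $\mathcal R_aY$ be the component of degree $\ell+1$ of $\hat z_aY$. Regard $Y$ as a homogeneous harmonic polynomial in $\hat z$. On the unit sphere we have the orthogonal decomposition $\hat z_aY=\mathcal R_aY+\partial_aY/(2\ell+1)$, and $\sum_a\nm{\partial_aY}_{L^2}^2=\ell(2\ell+1)\nm Y_{L^2}^2$. Therefore
\begin{equation}\label{eq:raise}
\sum_a\nm{\mathcal R_aY}_{L^2}^2=\frac{\ell+1}{2\ell+1}\nm Y_{L^2}^2\ge\frac12\nm Y_{L^2}^2 .
\end{equation}

Let $p^1,\dots,p^n$ be the poles on $\Sigma_i$, where $0\le n\le C$. For $\mathbf a\in\{1,2,3\}^n$, the polynomial $f_{\mathbf a}(z)=\prod_{s=1}^n(z-p^s)_{a_s}/r_i$ vanishes at all of them. So $\nn{f_{\mathbf a}\omega_i}\le CE_i$ by \eqref{eq:mult}.

We argue by downward induction on $\ell$, starting from $\ell=L$; there are at most $d$ steps. Suppose the claim holds for all degrees above $\ell$, and let $\omega'=\sum_{\ell'\le\ell}\omega_{i,\ell'}$. By Property 1, $\nn{f_{\mathbf a}\omega'}\le C_dE_i$. The component of degree $\ell+n$ of $f_{\mathbf a}\omega'$ is $\mathcal R_{a_1}\cdots\mathcal R_{a_n}\omega_{i,\ell}$. Using \eqref{eq:raise} $n$ times, and then \eqref{eq:single},
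\[
\nn{\omega_{i,\ell}}^2\le2^n\,\frac{2\ell+2n+1}{2\ell+1}\sum_{\mathbf a}\nn{f_{\mathbf a}\omega'}^2\le C_dE_i^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:split}
Let either $\I=\I_+$ and $X_i=W_i$, or $\I=\I_-$ and $X_i=JH_i$. Every $\omega\in\bigoplus_{i\in\I}X_i$ can be written as $\omega=\sum_i\xi_i+\sum_e\xi_e$, with $\xi_i\in X_i$ and $\xi_e=\xi_{e,i}+\xi_{e,j}\in X_i\oplus X_j$ for the contacts $e=(i,j)$ of $\I$, in such a way that
\[
\nn{\xi_i}\le CE_i,\qquad\nn{\xi_e}\le C(E_i+E_j),\qquad\nn{\xi_k}+\nn{\xi_{e,k}}\le C\nn{\omega_k}
\]
for every sphere $k\in\I$ and every contact $e\ni k$.
\end{lemma}
\begin{proof}
Let $\Pi_i$ be the $L^2$ projection onto $X_i$. It commutes with the decomposition into degrees, so by \eqref{eq:single} it is also an orthogonal projection for $\nn\cdot$. For $e=(i,j)$, put $\chi_e=\chi(\cdot-p_{ij})$. By Lemma \ref{lem:geo}, $\chi_e$ equals $1$ at both poles of $e$, vanishes at the other poles on $\Sigma_i\cup\Sigma_j$, and vanishes on all other spheres. Define
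\[
\xi_{e,k}:=\Pi_k(\chi_e\omega_k)\quad(k\in e),\qquad\xi_i:=\Pi_i\Big(\big(1-\textstyle\sum_{e\ni i}\chi_e\big)\omega_i\Big).
\]
These pieces sum to $\omega$. The first estimate follows from \eqref{eq:mult} and the third from Property 1.

For the second, note that $\langle\chi_e\omega,\psi\rangle=\int\nabla\Sl\omega\cdot\nabla(\chi_e\psi)$. Hence $\chi_e\omega=\chi_e\omega_i+\chi_e\omega_j$ satisfies $\nn{\chi_e\omega}\le CE_i$. It remains to show that
\begin{equation}\label{eq:defect}
\nn{(I-\Pi_i)(\chi_e\omega_i)}\le CE_i ,
\end{equation}
since the same argument applies on $\Sigma_j$. Let $p=p_{ij}$, let $p'$ run over the other poles on $\Sigma_i$, and put
\[
t(z)=\prod_{p'}\frac{|z-p'|^2}{|p-p'|^2},\qquad q=3t^2-2t^3 .
\]
The polynomial $q$ has degree at most $C$, and its derivatives are bounded by $C$ on $B_i$. Both $q-\chi_e$ and $\nabla q$ vanish at all poles on $\Sigma_i$. By \eqref{eq:mult}, we may replace $\chi_e$ by $q$ in \eqref{eq:defect}. The part $(q\omega_i)_{>L}$ of degree above $L$ involves only the $\omega_{i,\ell}$ with $\ell>L-\deg q$. By Lemma \ref{lem:top} and Property 1,
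\[
\nn{(q\omega_i)_{>L}}\le CE_i .
\]
If $X_i=W_i$, this is \eqref{eq:defect}.

If $X_i=JH_i$, write the tangential field $q\omega_i$ in its Hodge form $\mathbf n\times\nabla_\Sigma\varphi+\nabla_\Sigma\gamma$. Since $\omega_i$ has zero surface divergence, $\Delta_\Sigma\gamma=\nabla q\cdot\omega_i$. By \eqref{eq:single} and \eqref{eq:mult},
\[
\nn{\nabla_\Sigma\gamma}\le C\nm{\nabla_\Sigma\gamma}_{L^2}\le C\nn{\Delta_\Sigma\gamma}\le CE_i .
\]
Now $(I-\Pi_i)(q\omega_i)=(q\omega_i-\nabla_\Sigma\gamma)_{>L}+\nabla_\Sigma\gamma$, and \eqref{eq:defect} follows.
\end{proof}

\subsection{Convergence Analysis and Solution Strategy}

\begin{theorem}[Robust convergence]\label{thm:main}
There are constants $c,C>0$, depending only on the ratio $\beta$ of the largest to the smallest radius, with the following property. For every $N$, all disjoint open balls, all positive $\kappa_0$ and $\kappa_i\neq\kappa_0$, and every $L\ge1$, the preconditioner of Definition \ref{def:P} satisfies
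\[
cA\le\mathcal P^{-1}\le CA .
\]
Consequently the preconditioned MINRES iterates for \eqref{eq:sym} obey \eqref{eq:rate}. In particular, for $0<\epsilon<1$:
\begin{enumerate}
\item $C\log(2/\epsilon)$ iterations reduce the error in the energy norm by the factor $\epsilon$;
\item $C\log(2\Gamma/\epsilon)\le C\log(2L/\epsilon)$ iterations from $u^\star$ give $\nm{u-u^k}\le\epsilon\nm u$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:minres}, only the spectral equivalence needs proof. By Property 2, we may replace $\mathcal C^\sharp$ with $\mathcal C^{-1}$ at the price of a factor $2$. For a surjective linear map $\mathcal B$ one has $((\mathcal B\mathcal B^*)^{-1}v,v)=\min\{|y|^2:\mathcal By=v\}$. This gives the additive Schwarz identity
\begin{equation}\label{eq:schwarz}
(\mathcal P^{-1}v,v)=\min\Big\{\sum_\alpha\nm{v_\alpha}_A^2+Q\cdot\mathcal CQ\ :\ v=\sum_\alpha v_\alpha+ZQ,\ v_\alpha\in H_\alpha\Big\}.
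\end{equation}
Both $A$ and $\mathcal P$ respect the splitting $v=v_++v_-$, so we may treat the two signs separately.

\emph{Lower bound.} Take any decomposition in \eqref{eq:schwarz}. The densities $v_\alpha$, $Jv_\alpha$ and $\zeta_e$ have zero total integral, and each sphere belongs to at most $C$ contacts. Lemma \ref{lem:orth} therefore gives
\[
\Big\Vert\sum_\alpha v_\alpha\Big\Vert_A^2\le C\sum_\alpha\nm{v_\alpha}_A^2,\qquad\nm{ZQ}_A^2\le2\,\fa\Big(\sum_eQ_e\zeta_e\Big)+2\nn{m(Q)}^2\le C\,Q\cdot\mathcal CQ .
\]
Hence $\nm v_A^2\le C(\mathcal P^{-1}v,v)$.

\emph{Upper bound for $v=v_-$.} Apply Lemma \ref{lem:split} to $\omega=Jv$. Since $J$ is injective on $H$, we can write $\xi_\alpha=Jv_\alpha$ with $v=\sum_\alpha v_\alpha$. The first two estimates of the lemma and \eqref{eq:Ei} give $\sum_\alpha\nn{Jv_\alpha}^2\le C\nn{Jv}^2$. The third estimate and Lemma \ref{lem:T} bound the terms weighted by $\mu$ by $C\sum_i\mu_i\nm{v_i}^2$. Thus $\sum_\alpha\nm{v_\alpha}_A^2\le C\nm v_A^2$.

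\emph{Upper bound for $v=v_+$.} Apply Lemma \ref{lem:split} to $\omega=v$. In the same way we obtain
\begin{equation}\label{eq:pieces}
v=\sum_i\xi_i+\sum_e\xi_e,\qquad\sum_i\fa(\xi_i)+\sum_e\fa(\xi_e)\le C\nm v_A^2 .
\end{equation}
These pieces need not be neutral. For $e=(i,j)$, the total charge $c_e=\langle\xi_e,\vartheta_i\rangle$ satisfies $|c_e|\le C\nn{\xi_e}$. Move $c_em_j$ from $\xi_e$ to $\xi_j$. This does not affect the terms weighted by $\mu$, so \eqref{eq:pieces} remains valid. Now $\xi_e$ has opposite total charges $Q_e$ and $-Q_e$ on its two spheres, and $v_e:=\xi_e-Q_e\zeta_e$ belongs to $H_e$. By minimality, $\zeta_e$ is $\fa$-orthogonal to $H_e$. Hence
\[
\fa(\xi_e)=\nm{v_e}_A^2+\varrho_eQ_e^2 .
\]
Taking mean-free parts in \eqref{eq:pieces} gives the admissible decomposition
\[
v=\sum_i\xi_i^\perp+\sum_ev_e+ZQ,\qquad\text{with}\qquad\nm{\xi_i^\perp}_A^2\le\fa(\xi_i).
\]
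Only the Coulomb term of $\mathcal C$ remains to be bounded. We have
\[
m(Q)=\sum_eQ_e\zeta_e-ZQ=\sum_e\xi_e+\sum_i\xi_i^\perp-v .
\]
Every $\xi_e$ and every $\xi_i^\perp$ has zero total charge. By Lemma \ref{lem:orth} and \eqref{eq:pieces}, $\nn{m(Q)}^2\le C\nm v_A^2$. Inserting this decomposition into \eqref{eq:schwarz} yields $(\mathcal P^{-1}v,v)\le C\nm v_A^2$.
\end{proof}

\medskip\noindent\textbf{Robust Solution Strategy for the Induced Surface Charge}

\begin{enumerate}
\item Compute $\nu_0$ and $b$ from \eqref{eq:system}. This takes one FMM evaluation.
\item List the contacts, factorise the blocks $A_\alpha$, and compute $\zeta_e$ and $\varrho_e$. There are $\mathcal O(N)$ blocks, each of size at most $2L(L+2)$.
\item Run MINRES on \eqref{eq:sym} from $u^\star$ with the preconditioner $\mathcal P$. Each iteration takes one product with $T$, one solve with each factorised block, and $\mathcal O(\sqrt{\log(2L)})$ Coulomb sums over at most $N$ point charges. By Theorem \ref{thm:main}, the number of iterations per digit depends only on $\beta$.
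\item Return $\nu_0+u^k$.
\end{enumerate}

Every step is linear in $N$, with an operation count bounded independently of the dielectric constants and of the gaps. In coordinates aligned with the axis of a pair, its block decouples according to the azimuthal order. A block solve, including the rotations, then costs $\mathcal O(L^3)$ operations.

\section{Conclusion and Outlook}\label{sec:5}

We have shown that the $N$-independent GMRES bound of \cite{BHS} needs neither a sign condition nor any assumption on the geometry. For spheres of comparable size, polynomial methods need on the order of $\min\{K^{1/2},\delta^{-1/4},L^{1/2}\}$ products per digit in the worst case. Two-sphere solves combined with a contact network remove this dependence altogether.

Some questions remain. The constants in Theorem \ref{thm:main} depend on the ratio of the radii, and we do not know whether a robust linear scaling solver exists for arbitrarily polydisperse packings. The iteration count is free of all other parameters in the energy norm, which controls the field in the medium (Remark \ref{rem:field}). In the norm of \cite{BHS}, our bound contains $\mathcal O(\log\Gamma)$ additional iterations. We have analysed only the solution of the Galerkin system, with exact matrix-vector products. The discretisation error for touching spheres, the effect of the FMM error and the practical size of the constants are not addressed here.

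\end{document}
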